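\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cG}{\mathscr G}
\newcommand{\cN}{\mathscr N}
\newcommand{\cS}{\mathscr S}

\begin{document}

\title[Local isometries of real function spaces]
{Reflexivity of the isometry groups of spaces of real and vector valued
continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every local surjective isometry of the real Banach space
$C(X,\R)$, where $X$ is a compact metric space, is surjective. This
answers a question of Cabello S\'anchez and Moln\'ar. More generally,
algebraic reflexivity of the isometry group passes from any separable
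real or complex Banach space $E$ to $C_0(X,E)$ whenever $X$ is locally
compact and second countable. In contrast with the complex case, the
result on $C(X,\R)$ fails for a first countable compact space.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Many classes of linear transformations can be recognized from their
values at single vectors. Questions of this kind go back to Kadison
\cite{Kad} and to Larson and Sourour \cite{LaSo}, who considered
derivations and automorphisms of operator algebras. The present paper
concerns isometries of spaces of continuous functions, where the known
results depend heavily on the scalars being complex.

Let $V$ be a nonzero real or complex Banach space, and let $\Iso(V)$ be
its group of surjective linear isometries. A linear map $\Phi:V\to V$ is
a \emph{local surjective isometry} if for each $f\in V$ there is
$U_f\in\Iso(V)$ with $\Phi f=U_ff$. Such a map is an isometry. The group
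$\Iso(V)$ is \emph{algebraically reflexive} if every local surjective
isometry of $V$ is surjective. Local automorphisms of an algebra, and
algebraic reflexivity of its automorphism group, are defined in the same
way. All topological spaces below are Hausdorff.

Moln\'ar and Zalar \cite{MoZa} proved that the isometry group of
$C(X,\mathbb C)$ is algebraically reflexive if $X$ is compact and first
countable. Moln\'ar and Gy\H{o}ry \cite{MoGy} obtained the same
conclusion for $C_0(X,\mathbb C)$ and $C_0(X,B(H))$, where $X$ is an open
convex subset of $\R^n$ and $H$ is a separable infinite dimensional
Hilbert space. Further results on complex function spaces can be found
in \cite{CaMo}. Jarosz and Rao \cite{JaRa} showed that, for first
countable compact $X$, algebraic reflexivity passes from $\Iso(E)$ to
$\Iso(C(X,E))$ if $E$ is a uniformly convex complex Banach space.

The role of the scalars is easy to explain. If $\Phi$ is a local
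automorphism of $C(X,\mathbb C)$, then each functional
$f\mapsto(\Phi f)(x)$ selects a value of $f$, so it is multiplicative by
the Gleason--Kahane--\.Zelazko theorem. For real functions on a connected
space, every probability measure has this selection property. Cabello
S\'anchez and Moln\'ar \cite{CaMo} left open the following problem.
\begin{quote}
\emph{Is the isometry group of $C(X,\R)$ algebraically reflexive for
every compact metric space $X$?}
\end{quote}
The real case was studied further by Cabello S\'anchez \cite{Cab}. As
far as we know, affirmative answers have been available only for special
classes of spaces, such as totally disconnected spaces and manifolds.

We derive the solution from a result on arbitrary separable Banach
spaces. Recall from \cite{Beh} that the \emph{centralizer} $Z(V)$
consists of the bounded operators $S$ on $V$ for which there are a
bounded operator $\bar S$ and scalars $a(p)$ such that
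\[
p\circ S=a(p)p,\qquad p\circ\bar S=\overline{a(p)}p
\]
for every extreme point $p$ of the unit ball of $V^*$. For example, the
centralizer of $C(X,\R)$ consists of the multiplication operators.

\begin{theorem}\label{T:central}
Let $V$ be a separable real or complex Banach space and let $\Phi$ be a
local surjective isometry of $V$. Then there is $U\in\Iso(V)$ such that
$U^{-1}\Phi$ commutes with every element of $Z(V)$.
\end{theorem}

Our second result is a permanence theorem. For separable $E$ it requires
no geometric assumption.

\begin{theorem}\label{T:vector}
Let $X$ be a second countable locally compact space. Let $E$ be a real or
complex Banach space which is separable or has finite dimensional
centralizer. If $\Iso(E)$ is algebraically reflexive, then so is
$\Iso(C_0(X,E))$.
\end{theorem}

The centralizer is finite dimensional for $E=B(H)$ and for every $E$
without an isometric copy of $c_0$. Thus, for second countable $X$,
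Theorem~\ref{T:vector} contains the theorem of Jarosz and Rao. Since
$\Iso(B(H))$ is algebraically reflexive \cite{Mol}, it also contains the
results on isometries quoted above from \cite{MoGy}. The case $E=\R$
solves the problem.

\begin{corollary}\label{C:real}
If $X$ is a second countable locally compact space, in particular a
compact metric space, then the isometry and automorphism groups of
$C_0(X,\R)$ are algebraically reflexive.
\end{corollary}

One may ask whether first countability suffices for compact $X$, as it
does over $\mathbb C$. It does not, so the theorem of Moln\'ar and Zalar
is false for real scalars.

\begin{theorem}\label{T:counter}
There are a first countable compact space $X$ and a local automorphism of
$C(X,\R)$ which is neither surjective nor multiplicative. Hence neither
the isometry group nor the automorphism group of $C(X,\R)$ is
algebraically reflexive.
\end{theorem}

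Our starting point is the method of \cite{MoGy}. A local surjective
isometry sends a function peaking at a single point to another such
function, and by adding two functions with the same peak one sees that
their images have the same peak \cite[Lemma 2.7]{MoGy}. As in
Holszty\'nski's theorem \cite{Hol}, this yields an embedding of $X$ into
itself, and the difficulty is to show that it is onto. In \cite{MoGy}
this is done with the Borsuk--Ulam theorem. We apply the addition
argument to \emph{local} peaks instead. Baire's theorem shows that this
is legitimate for a generic function $f$, and the local peaks of a generic
function are dense. The embedding therefore coincides with the
homeomorphism belonging to $U_f$. The fibrewise reduction in the proof
of Theorem~\ref{T:vector} also follows the plan of \cite{MoGy}.

\section{Proofs}

We first recall the representation of a Banach space over its
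centralizer; see \cite{Cun} and \cite[Chapters 3 and 4]{Beh}. The algebra
$Z(V)$ is isometrically isomorphic to the algebra $C(K)$ of continuous
scalar functions on a compact space $K$, and we identify the two. For
$f\in V$ and $x\in K$ put
\[
|f|(x)=\inf\{\|sf\| : s\in C(K),\ 0\le s\le1,\ s(x)=1\}.
\]
Then $f\mapsto|f|(x)$ is a seminorm, the function $|f|$ is upper
semicontinuous, and
\[
|sf|=|s|\,|f|,\qquad \max_K|f|=\|f\|\qquad(s\in C(K),\ f\in V).
\]
In particular, $|f|$ depends continuously on $f$ in the uniform norm, and
\[
K_0=\{x\in K : |f|(x)>0\text{ for some }f\in V\}
\]
is dense in $K$. If $V=C(X,\R)$ with $X$ compact, then $K=K_0=X$ and
$|f|$ is the usual absolute value. The reader may wish to keep this case
in mind.

Conjugation by $U\in\Iso(V)$ is an automorphism of $Z(V)$. So there is a
homeomorphism $\psi_U$ of $K$ such that
\begin{equation}\label{E:iso}
UsU^{-1}=s\circ\psi_U^{-1},\qquad |Uf|\circ\psi_U=|f|
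\qquad(s\in C(K),\ f\in V).
\end{equation}
The second equality follows from the first and gives $\psi_U(K_0)=K_0$.

We also use the fact that the extreme points of the dual unit ball of
$C_0(X,E)$ are exactly the functionals $f\mapsto p(f(\xi))$, where
$\xi\in X$ and $p$ is an extreme point of the dual unit ball of $E$
\cite{BrDe}. It shows that the algebra $C_b(X)$ of bounded continuous
scalar functions, acting by multiplication, lies in $Z(C_0(X,E))$.

Call $V$ \emph{admissible} if $K_0$ is a countable union of compact
metrizable sets.

\begin{lemma}\label{L:adm}
Every separable Banach space is admissible, and so is every space
$C_0(X,E)$ with $X$ and $E$ as in Theorem~\ref{T:vector}.
\end{lemma}

\begin{proof}
If $(f_n)$ is dense in $V$, then $K_0$ is the union of the compact sets
$C=\{|f_n|\ge1/m\}$. Since $\sup_C|s|\le m\|sf_n\|$, the formula
$sf_n\mapsto s|_C$ defines a bounded linear map on a subspace of $V$. By
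Tietze's theorem its range is the space of all continuous functions on
$C$. That space is therefore separable, and $C$ is metrizable. This
covers $C_0(X,E)$ for separable $E$.

Now let $V=C_0(X,E)$, where $Z(E)$ is finite dimensional with minimal
idempotents $P_1,\dots,P_n$. Let $S\in Z(V)$. By the description of the
extreme functionals, $(Sf)(\xi)$ depends only on $f(\xi)$, and
$(Sf)(\xi)=S_\xi f(\xi)$ with $S_\xi\in Z(E)$. Write
$S_\xi=\sum_i s_i(\xi)P_i$. The functions $s_i$ are bounded. They are
continuous, as one sees by applying $S$ to functions which are constant
near a given point. Conversely, any $s_1,\dots,s_n\in C_b(X)$ define an
element of $Z(V)$. Thus $K$ is the Stone--\v Cech compactification of
$X\times\{1,\dots,n\}$. We have $|f|(\xi,i)=\|P_if(\xi)\|$, and $|f|$
vanishes on the remainder. Hence $K_0=X\times\{1,\dots,n\}$.
\end{proof}

From now on let $V$ be admissible. Taking closed balls in the compact
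metrizable pieces of $K_0$, we obtain a countable family $\cN$ of
nonempty compact subsets of $K_0$ with the following property:
\begin{equation}\label{E:net}
\text{if $x\in K_0$ and $W$ is a neighbourhood of $x$, then
$x\in N\subset W$ for some $N\in\cN$.}
\end{equation}
Choose a point from each member of $\cN$. These points form a countable
set $D\subset K_0$ which is dense in $K$. Next choose a Urysohn function
$s_j:K\to[0,1]$ for each disjoint pair of members of $\cN$, and put
\[
d(x,y)=\sum_{j\ge1}2^{-j}|s_j(x)-s_j(y)|.
\]
This is a continuous pseudometric on $K$, bounded by $1$, and $d(x,y)>0$
for distinct $x,y\in K_0$.

Suppose that $|f|(x)>0$. We say that $f$ \emph{peaks} at $x$ if
$|f|(y)<|f|(x)$ for all $y\ne x$. If this holds for all $y\neq x$ in some
neighbourhood of $x$, we call $x$ a \emph{local peak} of $f$.

For an open set $\Omega\subset K$, let $V_\Omega$ be the closed linear
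span of the vectors $sg$, where $g\in V$ and $s\in C(K)$ vanishes off
$\Omega$. If $x\in\Omega$ and $|f|(x)>0$, let $\cS(f,x,\Omega)$ be the
set of all vectors which peak at $x$ and have the form $sf$, where
$s\in C(K)$, $0\le s\le1$, $s(x)=1$ and $s$ vanishes off $\Omega$. Every
$h\in\cS(f,x,\Omega)$ satisfies
\begin{equation}\label{E:add}
h\in V_\Omega,\qquad |h|(x)=|f|(x),\qquad
|f+\lambda h|=|f|+\lambda|h|\quad(\lambda\ge0).
\end{equation}
The next proof uses Bishop's familiar series construction.

\begin{lemma}\label{L:peak}
If $x\in\Omega$ and $|f|(x)>0$, then $\cS(f,x,\Omega)$ is nonempty.
\end{lemma}

\begin{proof}
Put $c=|f|(x)$. The sets $W_n=\Omega\cap\{|f|<(1+2^{-n})c\}$, $n\geq1$,
form a decreasing sequence of open neighbourhoods of $x$. Choose
continuous functions $t_n:K\to[0,1]$ with $t_n(x)=1$ and $t_n=0$ off
$W_n$, and let $t=\sum_n2^{-n}t_n$. The inequality $t|f|\le c$ is clear
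off $W_1$ and on $\bigcap_nW_n$. On $W_n\setminus W_{n+1}$ we have
\[
t|f|\le(1-2^{-n})(1+2^{-n})c\le c.
\]
Now put $s=(1-d(x,\cdot))t$. The first factor is less than $1$ on
$K_0\setminus\{x\}$, and $|f|=0$ off $K_0$. So $sf$ peaks at $x$.
\end{proof}

For real functions on metric spaces, results like the following one are
known; see \cite{DrMo,BCV}. We need a version for affine subspaces of
$V$.

\begin{lemma}\label{L:dense}
Let $\Omega\subset K$ be open, let $f_0\in V$ and put
$\cA=f_0+V_\Omega$. For all $f$ in a residual subset of $\cA$, the local
peaks of $f$ lying in $\Omega$ are dense in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in D\cap\Omega$. Since $D$ is countable and dense, it is enough to
show that $x$ is in the closure of the set of local peaks of $f$ for all
$f$ in a residual set. Some $k\in V_\Omega$ has $|k|(x)>0$, so
\[
\cA_x=\{f\in\cA : |f|(x)>0\}
\]
is open and dense in $\cA$. Choose a closed neighbourhood
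$R\subset\Omega$ of $x$ and put $R_m=\{y\in R : d(x,y)\le1/m\}$. These
sets are closed neighbourhoods of $x$.

First, for each $m$, the set of those $f\in\cA_x$ for which $|f|$ attains
its maximum over $R_m$ at only one point is residual. Indeed, let $M(f)$
be the set where this maximum is attained. It is a compact subset of
$K_0$. If $W\supset M(f)$ is open, then $|f|$ stays below its maximum by
a positive amount on the compact set $R_m\setminus W$. Hence
$M(g)\subset W$ for all $g$ near $f$. So, for each $j$, the condition
that $M(f)$ has $d$-diameter less than $1/j$ is open, and the set in
question is a $G_\delta$. It is also dense: if $z\in M(f)$ and
$h\in\cS(f,z,\Omega)$, then $M(f+\lambda h)=\{z\}$ for all $\lambda>0$,
by \eqref{E:add}.

Second, for each $n$, the set of those $f\in\cA_x$ for which
\begin{equation}\label{E:bdry}
|f|(x)>\max_{\partial R_m}|f|\qquad\text{for some }m\ge n
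\end{equation}
is open and dense. Here the maximum over the empty set is $0$. Openness
is clear. Let $f\in\cA_x$ and $\epsilon>0$. The set
$\{|f|\ge(1+\epsilon)|f|(x)\}$ is a compact subset of
$K_0\setminus\{x\}$, so it misses $R_m$ for some $m\ge n$. Take a
continuous $s:K\to[0,1]$ with $s(x)=1$ which vanishes off the interior of
$R_m$. Then $(1+\epsilon s)f$ belongs to $\cA_x$, satisfies
\eqref{E:bdry}, and is within $\epsilon\|f\|$ of $f$.

Let $f$ belong to all the sets just described. For infinitely many $m$
the unique maximum point $x_m$ of $|f|$ on $R_m$ is interior to $R_m$,
and so is a local peak. These points lie in the compact set
$\{|f|\ge|f|(x)\}\subset K_0$ and satisfy $d(x,x_m)\le1/m$. Their only
cluster point is therefore $x$.
\end{proof}

Let $\Phi$ be a local surjective isometry of $V$. For each $f\in V$ fix
$U_f\in\Iso(V)$ with $\Phi f=U_ff$, and write $\psi_f$ for $\psi_{U_f}$.
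No regularity of this choice is assumed. By \eqref{E:iso},
\begin{equation}\label{E:local}
|\Phi f|\circ\psi_f=|f|\qquad(f\in V).
\end{equation}
In particular, if $h$ peaks at $x$, then $\Phi h$ peaks at $\psi_h(x)$.
The following lemma is the main step.

\begin{lemma}\label{L:generic}
Let $\Omega$ and $\cA$ be as in Lemma~\ref{L:dense}. For all $f$ in a
residual subset of $\cA$ we have
\[
\psi_f(x)=\psi_h(x)
\]
whenever $x\in\Omega$ is a local peak of $f$ and $h\in\cS(f,x,\Omega)$.
\end{lemma}

\begin{proof}
For $N,L\in\cN$ consider the closed set
\[
\cC_{N,L}=\{f\in\cA : \max_N|f|=\max_L|\Phi f|\}.
\]
Its boundary in $\cA$ is nowhere dense, and there are countably many
pairs $N,L$. We prove the assertion for every $f\in\cA$ which lies on
none of these boundaries.

Let $x$ and $h$ be as stated, and put $c=|f|(x)$ and $y=\psi_f(x)$. Choose
an open neighbourhood $W$ of $x$ with $|f|<c$ on $W\setminus\{x\}$. By
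\eqref{E:net} there are $N,L\in\cN$ with
\[
x\in N\subset W,\qquad y\in L\subset\psi_f(W).
\]
The maximum of $|f|$ on $N$ is $c$. By \eqref{E:local}, the maximum of
$|\Phi f|$ on $L$ is also $c$, and it is attained only at $y$. Thus $f$
belongs to $\cC_{N,L}$, and hence to its interior. It follows that
$f+\lambda h\in\cC_{N,L}$ for some $\lambda>0$.

By \eqref{E:add} we have $\max_N|f+\lambda h|=(1+\lambda)c$. So there is
$z\in L$ with
\[
(1+\lambda)c=|\Phi f+\lambda\Phi h|(z)
\le|\Phi f|(z)+\lambda|\Phi h|(z).
\]
Both $|\Phi f|(z)$ and $|\Phi h|(z)$ are at most $c$, so both equal $c$.
The first equality gives $z=y$. Since $\Phi h$ peaks at $\psi_h(x)$ with
value $c$, the second gives $z=\psi_h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:central}]
We prove the theorem for every admissible $V$. Take $\Omega=K$, so that
$\cA=V$, and let $\cG\subset V$ be a residual set on which the
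conclusions of Lemmas~\ref{L:dense} and \ref{L:generic} hold.

We first show that, for $f,g\in\cG$ and open $W\subset K$,
\begin{equation}\label{E:locality}
|f-g|=0\text{ on }W\quad\Longrightarrow\quad\psi_f=\psi_g\text{ on }W.
\end{equation}
Let $x\in W$ be a local peak of $f$. As $|f|=|g|$ on $W$, it is also a
local peak of $g$. Choose $h=sf\in\cS(f,x,W)$, with $s$ vanishing off
$W$. Then $|s(f-g)|=0$, so $h=sg$. Lemma~\ref{L:generic} gives
$\psi_f(x)=\psi_h(x)=\psi_g(x)$. Such points $x$ are dense in $W$, and
\eqref{E:locality} follows by continuity.

Next we claim that for every countable set $F\subset V$ there is
$U\in\Iso(V)$ with
\begin{equation}\label{E:countable}
|\Phi k|\circ\psi_U=|k|\qquad(k\in F).
\end{equation}
We may assume that $F$ is closed under multiplication by positive
integers. For $x\in D$ and $n\ge1$ choose $t_{x,n}\in C(K)$ which equals
$1$ where $d(x,\cdot)\le1/(2n)$ and $0$ where $d(x,\cdot)\ge1/n$.
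Countably many translates of $\cG$ have a common point. Hence there is
$f\in\cG$ such that
\[
f+k\in\cG,\qquad f+t_{x,n}k\in\cG\qquad(k\in F,\ x\in D,\ n\ge1).
\]
Fix $k,x,n$ and put $g=f+t_{x,n}k$. By \eqref{E:locality}, the map
$\psi_g$ agrees with $\psi_{f+k}$ near $x$, and with $\psi_f$ on the
complement of $B=\{d(x,\cdot)\le1/n\}$. Since $\psi_g$ and $\psi_f$ are
bijections, we get $\psi_g(B)=\psi_f(B)$. Therefore the point
\[
z=\psi_f^{-1}(\psi_{f+k}(x))=\psi_f^{-1}(\psi_g(x))
\]
satisfies $d(x,z)\le1/n$. This point lies in $K_0$ and does not depend on
$n$, so $z=x$. As $D$ is dense, $\psi_{f+k}=\psi_f$ for all $k\in F$. Now
\eqref{E:local} yields
\[
|\Phi(f+mk)|\circ\psi_f=|f+mk|\qquad(k\in F,\ m\ge1).
\]
Dividing by $m$ and letting $m\to\infty$, we obtain \eqref{E:countable}
with $U=U_f$.

For each $x\in D$ use Lemma~\ref{L:peak} to fix a vector $h_x$ peaking at
$x$. If $F$ contains all these vectors, then \eqref{E:countable} forces
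$\psi_U(x)$ to be the point at which $\Phi h_x$ peaks. So the
homeomorphism $\psi_U$ is the same for all such $F$. Every vector belongs
to such a set $F$, and hence a single $U$ satisfies \eqref{E:countable}
for all $k\in V$.

Put $\Psi=U^{-1}\Phi$. By \eqref{E:iso},
\begin{equation}\label{E:modulus}
|\Psi k|=|k|\qquad(k\in V).
\end{equation}
Let $s\in C(K)$, $k\in V$ and $x\in K$, and write $s_0=s-s(x)$. Then
\[
|\Psi(sk)-s\Psi k|(x)=|\Psi(s_0k)-s_0\Psi k|(x)
\le|s_0k|(x)+|s_0\Psi k|(x)=0.
\]
Thus $\Psi(sk)=s\Psi k$, as required.
\end{proof}

For the next proof, observe that a bounded operator $T$ on $C_0(X,E)$
which commutes with $C_b(X)$ has the form
\begin{equation}\label{E:fibre}
(Tf)(\xi)=T_\xi f(\xi)\qquad(\xi\in X),
\end{equation}
where the $T_\xi$ are operators on $E$ with $\|T_\xi\|\le\|T\|$. Indeed,
if $f(\xi)=0$, then $f$ is a limit of functions $sf$ with $s(\xi)=0$, and
so $(Tf)(\xi)=0$. If $T$ is also a surjective isometry, the same applies
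to $T^{-1}$, and it follows that $T_\xi\in\Iso(E)$.

\begin{proof}[Proof of Theorem~\ref{T:vector}]
Let $\Phi$ be a local surjective isometry of $V=C_0(X,E)$. This space is
admissible by Lemma~\ref{L:adm}. The map $U^{-1}\Phi$ of the preceding
proof is again a local surjective isometry. Replacing $\Phi$ by it, we
may assume that $\Phi$ commutes with $Z(V)$ and, by \eqref{E:modulus},
that $|\Phi h|=|h|$ for all $h$. In particular, $\Phi$ has the form
\eqref{E:fibre}.

We show that each $\Phi_\xi$ is a local surjective isometry of $E$. Fix
$\xi\in X$ and $e\in E$. Choose a compatible metric $\rho\le1$ on $X$ and
put $q=\rho(\xi,\cdot)\in C_b(X)$. Regarding $q$ as an element of $C(K)$,
let $\Omega=\{x\in K : q(x)\ne0\}$. The functions in $C(K)$ which vanish
off $\Omega$ form the closure of $qC(K)$. Thus $V_\Omega$ lies in the
closure of $qV$, and all its elements vanish at $\xi$.

Choose $f_0\in V$ with $f_0(\xi)=e$. Then choose $f\in f_0+V_\Omega$
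satisfying the conclusions of Lemmas~\ref{L:dense} and \ref{L:generic}.
We have $f(\xi)=e$. If $x\in\Omega$ is a local peak of $f$ and
$h\in\cS(f,x,\Omega)$, then $\Phi h$ peaks at $x$, because
$|\Phi h|=|h|$. Hence $\psi_f(x)=\psi_h(x)=x$. By density, $\psi_f$ is the
identity on $\Omega$, and so it maps $K\setminus\Omega$ onto itself.

For $s\in C_b(X)$ the function $s-s(\xi)$ lies in the closure of
$qC_b(X)$. As an element of $C(K)$, therefore, $s$ is constant on
$K\setminus\Omega$. It follows that $s\circ\psi_f^{-1}=s$, and
\eqref{E:iso} shows that $U_f$ commutes with $C_b(X)$. Consequently
\[
\Phi_\xi e=(\Phi f)(\xi)=(U_ff)(\xi)=(U_f)_\xi e,
\qquad (U_f)_\xi\in\Iso(E).
\]
So $\Phi_\xi$ is a local surjective isometry. By the hypothesis on $E$,
it is surjective.

Finally, let $g\in V$ and $\epsilon>0$. At each point of $X$ some element
of the range of $\Phi$ has the same value as $g$. Hence the compact set
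$C=\{\xi : \|g(\xi)\|\ge\epsilon\}$ has a finite open cover $(W_i)$ for
which there are $f_i\in V$ with $\|(\Phi f_i)(\xi)-g(\xi)\|<\epsilon$ on
$W_i$. Take continuous functions $s_i\ge0$ supported in $W_i$ such that
$\sum_is_i\le1$, with equality on $C$. Then
\[
\Bigl\|\Phi\Bigl(\sum_is_if_i\Bigr)-g\Bigr\|
=\Bigl\|\sum_is_i(\Phi f_i-g)-\Bigl(1-\sum_is_i\Bigr)g\Bigr\|\le\epsilon.
\]
The range of the isometry $\Phi$ is closed, so $\Phi$ is surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:real}]
The assertion on isometries is Theorem~\ref{T:vector} with $E=\R$. The
automorphisms of $C_0(X,\R)$ are the compositions with homeomorphisms of
$X$. So a local automorphism $\Phi$ is a local surjective isometry, and
is therefore surjective. By the Banach--Stone theorem,
$\Phi f=\tau\cdot(f\circ\varphi)$, where $\varphi$ is a homeomorphism and
$\tau$ takes the values $\pm1$. Since $\Phi$ preserves nonnegative
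functions, $\tau=1$.
\end{proof}

In the last proof we use the Alexandroff duplicate of the square. It has
so many isolated points that one more, carrying the mean value of a
function, can always be absorbed.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Let $Y=[0,1]^2$ and $X=Y\times\{0,1\}$. The points $(y,1)$ are declared
isolated. The basic neighbourhoods of $(y,0)$ are the sets
$(W\times\{0,1\})\setminus\{(y,1)\}$, where $W$ is an open neighbourhood
of $y$ in $Y$. The space $X$ is compact, Hausdorff and first countable.
If distinct points $y_n$ converge to $y$ in $Y$, then both $(y_n,0)$ and
$(y_n,1)$ converge to $(y,0)$. So, for $f\in C(X,\R)$ and $\epsilon>0$,
the inequality $|f(y,1)-f(y,0)|\ge\epsilon$ holds for only finitely many
$y$. Hence
\begin{equation}\label{E:dup}
f(y,1)=f(y,0)\qquad\text{for all but countably many }y\in Y.
\end{equation}

Let $X^+$ be $X$ with one new isolated point $\omega$. Given a convergent
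sequence $(y_n)$ of distinct points of $Y$, define a bijection
$\theta:X^+\to X$ by
\[
\theta(\omega)=(y_1,1),\qquad\theta(y_n,1)=(y_{n+1},1),
\]
leaving all other points fixed. The points which are moved are isolated.
They form a sequence converging to a fixed point of $\theta$, and their
images converge to the same point. Thus $\theta$ is continuous, and by
compactness it is a homeomorphism. Fix one such homeomorphism
$\theta_0$.

Define a linear map $T:C(X,\R)\to C(X^+,\R)$ by
\[
(Tf)|_X=f,\qquad (Tf)(\omega)=\int_Yf(y,0)\,dy.
\]
Let $f\in C(X,\R)$ and $c=(Tf)(\omega)$. The set
$\{y\in Y : f(y,0)=c\}$ is uncountable. This is clear if $f(\cdot,0)$ is
constant. Otherwise $f(\cdot,0)-c$ takes both signs, and the square stays
connected after the removal of a countable set. By \eqref{E:dup} there is
a convergent sequence of distinct points $y_n$ with $f(y_n,1)=c$ for all
$n$. The corresponding homeomorphism $\theta_f$ satisfies
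$Tf=f\circ\theta_f$.

Now put $\Phi f=(Tf)\circ\theta_0^{-1}$. This map is linear, and
$\Phi f=f\circ\theta_f\circ\theta_0^{-1}$, so it is a local automorphism
of $C(X,\R)$. Its range has codimension one. It is not multiplicative,
because the integral is not.
\end{proof}

We close with two comments on the hypotheses. An isometry of $C(X,\R)$
which commutes with the centralizer is multiplication by a function with
values $\pm1$, and is therefore surjective. So the last example also
shows that Theorem~\ref{T:central} fails for general nonseparable spaces.
We do not know whether Theorem~\ref{T:vector} holds for all nonseparable
$E$ with infinite dimensional centralizer. In that case the countable
family $\cN$ used in Lemma~\ref{L:generic} need not exist.

\end{document}
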